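\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{{\mathrm D}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Pd}{{\mathcal P}_d}
\newcommand{\meas}{{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\hspace{.3cm}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\title{Invariant Line Fields on the Julia Sets of Stationary and Quasi-Periodic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The no invariant line fields conjecture is known to fail for arbitrary bounded sequences of polynomials. We show that it also fails when the polynomials are driven by a measure preserving system and the line field must be a measurable function on the skew product. There are continuous quadratic counterexamples over every aperiodic base, and in particular over every irrational rotation. In every degree, the closure of the set of counterexamples over an aperiodic ergodic base is exactly the complement of the hyperbolic locus. Each of our examples has an infinite-dimensional space of quasiconformal deformations supported on its Julia sets.
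\end{abstract}

\section{Introduction}

The no invariant line fields conjecture asserts, for polynomials, that a Julia set supports no invariant measurable line field, and hence no quasiconformal deformation. By the work of Ma\~n\'e, Sad and Sullivan it implies density of hyperbolicity \cite{MSS, McM1}. Julia sets can have positive area \cite{BC}, so it cannot hold for trivial reasons, and one would like to know which features of iteration it depends on.

For sequences of quadratic polynomials, Julia sets of positive area were found by Br\"uck \cite{Br} and by Benedicks, Jones, Jonsson and Yampolsky (see \cite{Com2}). Comerford \cite{Com2} then constructed a bounded sequence with invariant line fields on its Julia sets. Pathirana \cite{Pat} has recently given further examples among unbounded sequences, and Eremenko and Lyubich \cite{EL} had earlier found examples among entire functions. Comerford's sequence is built forwards from an initial time, and the line field is obtained by pushing an arbitrary one forward from sets on which all the iterates are injective.

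Between arbitrary sequences and classical iteration lie the random and fibered polynomials studied by Forn\ae ss and Sibony, Sester, Jonsson, Ponce and others \cite{FS, Ses, Jon, Pon}. Here the sequence is stationary, so whatever happens once happens with positive frequency. Sets like those above would have to be introduced again and again. Nothing keeps their images apart, and the line fields must agree wherever they overlap. We show that this can be arranged over every aperiodic base, and that over an ergodic base hyperbolicity is the only obstruction to arranging it by a small perturbation.

The rest of this section contains the definitions and statements. Section 2 contains the proofs and ends with some remarks on the limits of the results.

\subsection{Stationary Polynomials}

A \emph{base} is an invertible measure preserving transformation $T$ of a standard probability space $(X,\nu)$ whose periodic points form a null set. It is a \emph{topological base} if $X$ is a compact metric space, $T$ is a homeomorphism and $\nu$ is a Borel measure. Examples are irrational rotations, odometers and Bernoulli shifts. Every base is isomorphic to a topological one, namely the shift on $[0,1]^{\mathbb Z}$ with a suitable measure.

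A \emph{stationary polynomial} of degree $d\ge2$ is a measurable family $f=\{f_x\}_{x\in X}$ of polynomials of degree $d$ whose coefficients are bounded and whose leading coefficient is bounded away from $0$. These form an open subset $\Pd$ of $L^\infty(\nu)^{d+1}$. We write
\[ F(x,z)=(Tx,f_x(z)),\qquad Q_{x,n}=f_{T^{n-1}x}\circ\cdots\circ f_{Tx}\circ f_x. \]
There is an \emph{escape radius} $R_0$, valid on a neighbourhood of $f$ in $\Pd$, such that $|f_x(z)|\ge2|z|$ for $|z|\ge R_0$. The \emph{filled Julia set} $\K_x$ consists of the points $z$ for which $Q_{x,n}(z)$ stays bounded, and the \emph{Julia set} is $\J_x=\partial\K_x$. We denote planar Lebesgue measure by $\meas$.

The same definitions apply to a single sequence with such bounds, called a \emph{bounded sequence}. It has a Julia set $\J_m$ at each time $m\ge0$, and it is \emph{hyperbolic} if there are $c>0$, $\mu>1$ such that, for all $m<n$, the composition from time $m$ to time $n$ has derivative of modulus at least $c\mu^{n-m}$ on $\J_m$. We need the following result of Comerford \cite{Com1}; see also \cite[Theorems 2.1 and 2.3]{CW} and \cite{Ses}.

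\begin{theorem}\label{hyp}
A bounded sequence is hyperbolic if and only if there is $\delta>0$ such that, for all $m<n$, the critical values of the composition from time $m$ to time $n$ lie at distance at least $\delta$ from $\J_n$. Hyperbolicity is an open condition for the supremum norm on the coefficients.
\end{theorem}

We call $f\in\Pd$ \emph{hyperbolic} if the sequence $\{f_{T^nx}\}_{n\ge0}$ is hyperbolic for almost every $x$. Over an ergodic base the constants can then be taken independent of $x$.

\subsection{Invariant Line Fields}

An \emph{invariant line field on the Julia sets} of $f$ is a measurable function $\mu(x,z)$ which has modulus $1$ on a subset of $\{(x,z):z\in\J_x\}$ of positive $\nu\times\meas$ measure, vanishes elsewhere, and satisfies
\[ \mu(F(x,z))\,\overline{f_x'(z)}/f_x'(z)=\mu(x,z) \]
almost everywhere. The functions $\mu(T^nx,\cdot)$ then form an invariant sequence of line fields in the sense of \cite{Com2}. Our examples have a stronger property.

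\begin{definition}\label{flex}
We call $f$ \emph{flexible} if there are a measurable set $E\subset\{(x,z):z\in\J_x\}$ and measurable functions $\omega:E\to\C\setminus\{0\}$, $h:E\to\R$ such that
\begin{enumerate}
\item almost every fibre of $E$ has positive area, and $F^{-1}(E)=E$ up to a null set;
\item $\omega(F(x,z))f_x'(z)=\omega(x,z)$ and $h(F(x,z))=h(x,z)$ almost everywhere on $E$;
\item every level set of $h$ is null for $\nu\times\meas$.
\end{enumerate}
\end{definition}

In this case $\overline\omega/\omega$ is an invariant line field, and so is its product with any unimodular function of $h$. Our main results are the next two theorems.

\begin{theorem}\label{main}
Let $(X,T,\nu)$ be a topological base and let $\lambda:X\to\C\setminus\{0\}$ be continuous. Suppose that $\log|\lambda|$ has mean zero for every $T$-invariant probability measure. Then there are continuous functions $\phi:X\to\C$ of arbitrarily small supremum norm for which
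\[ f_x(z)=e^{\phi(x)}\lambda(x)(z+z^2) \]
is flexible. In particular, every constant $c_0$ on the boundary of the main cardioid is a uniform limit of continuous functions $c:X\to\C$ for which $z^2+c(x)$ is flexible.
\end{theorem}

Thus for every irrational $\alpha$ there is a continuous map $(x,z)\mapsto(x+\alpha,z^2+c(x))$ with an invariant line field on Julia sets of positive area. Over an odometer we obtain counterexamples which are uniform limits of periodic sequences. For periodic sequences themselves, the question is the classical one.

\begin{theorem}\label{dich}
Let the base be ergodic and let $d\ge2$. The following are equivalent for $f\in\Pd$.
\begin{enumerate}
\item $f$ is not hyperbolic.
\item $f$ is a limit in $\Pd$ of flexible polynomials.
\item $f$ is a limit in $\Pd$ of polynomials whose Julia sets have positive area with positive probability.
\end{enumerate}
If $T$ is a minimal homeomorphism of a Cantor set and $f$ is continuous, the polynomials in 2 can be taken continuous.
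\end{theorem}

This applies, for instance, to the constant families $z^2-2$ and $z^2+i$. Finally, quasiconformal rigidity fails for all these examples.

\begin{theorem}\label{deform}
Let $f\in\Pd$ be flexible, and let $\varrho$ be the non-atomic measure on $\R$ obtained by pushing $(\nu\times\meas)|_E$ forward by $h$. There is an injective holomorphic map $t\mapsto f^t$ from the open unit ball of $L^\infty(\varrho)$ to $\Pd$ such that $f^0=f$ and
\[ f^t_x\circ\Psi^t_x=\Psi^t_{Tx}\circ f_x. \]
Here the $\Psi^t_x$ are homeomorphisms of $\C$ which are measurable in $x$, quasiconformal uniformly in $x$, and conformal off $\J_x$. If $f$ has the form $z^2+c(x)$, then so does every $f^t$.
\end{theorem}

\section{Proofs of the Main Results}

We keep sets of positive area in annuli about a neutral fixed point, at a rapidly decreasing sequence of scales. The main step is a small change of the multipliers which carries most of one annulus onto the next by a map very close to an inversion. Points which are already in the smaller annulus are hardly disturbed. Sets introduced at different times therefore do overlap, but inversions preserve the form $dz/z$ up to sign, so they agree about the line field. The change is repeated along a Rokhlin tower at each scale.

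From \cite{Com2} we take the idea of shrinking a set towards a fixed point and using parabolic behaviour to make a thin part of it escape. Successive perturbation on towers is in the spirit of Anosov and Katok \cite{AK}. The proof of Theorem \ref{dich} adds a stationary version of the usual construction of small quadratic-like maps \cite{DH, McM2}.

\subsection{Maps Close to $z+z^2$}

For Theorem \ref{dich} we must allow maps which are only nearly quadratic. Fix $\Lambda\ge4$ and put $R=10\Lambda$. Let $\G$ be the set of holomorphic functions $g$ on $\D(0,4R)$ with
\[ g(0)=0,\qquad g'(0)=1,\qquad |g(z)-z-z^2|\le\tfrac1{100}, \]
under the topology of locally uniform convergence. By the theorems of Cauchy and Rouch\'e, $g$ has exactly one critical point in $\D(0,2R)$, and it has a zero $y$ with $|y+1|<\frac1{10}$ and $\frac12\le|g'(y)|\le2$. The number $\beta=g''(0)/2$ satisfies $|\beta-1|\le\frac1{100}$.

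Fix a smooth function $\chi:\C\to[0,1]$ with $|\nabla\chi|\le1$ which is $1$ on $\D(0,2R)$ and $0$ off $\D(0,3R)$. We always replace $g$ by the map $z+z^2+\chi\cdot(g-z-z^2)$ of the whole plane. This leaves $z+z^2$ unchanged.

If $1/\Lambda\le|\lambda|\le\Lambda$, then $|\lambda g(z)|\ge9|z|$ for $|z|\ge R$. This has two consequences for a composition of such maps. First, an orbit which ends in $\D(0,2R)$ was in $\D(0,R)$ at all earlier times, so the composition is holomorphic near its starting point. Second, an orbit meets the annulus $2R\le|z|\le3R$ at most once, so the composition is $2$-quasiregular on $\C$.

\begin{lemma}\label{basic}
Let $g_n\in\G$, and let $z_{n+1}=\lambda_ng_n(z_n)$ and $\rho_{n+1}=\lambda_n\rho_n$, with $z_0$, $\rho_0$ and all $\lambda_n$ non-zero. Put
\[ u_n=\rho_n/z_n,\qquad \beta_n=g_n''(0)/2,\qquad \xi_n=\sum_{k<n}\beta_k\rho_k. \]
\begin{enumerate}
\item[(a)] If $\sum_{k<n}|\rho_k|\le|u_0|/6$, then $|z_k|\le\frac14$ for $k<n$, and $|u_n-u_0|\le2\sum_{k<n}|\rho_k|$.
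\item[(b)] If $|u_0-\xi_k|\ge\delta$ for $k<n$ and $\sum_{k<n}|\rho_k|^2\le\delta^2/64$, then
\[ |u_n+\xi_n-u_0|\le\frac{20}\delta\sum_{k<n}|\rho_k|^2. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_{k+1}-u_k=\rho_ke_k(z_k)$, where $e_k(z)=1/g_k(z)-1/z$. Since $|g_k(z)-z|\le1.01|z|^2$ on the unit disc, $e_k$ is holomorphic and bounded by $3$ on $\D(0,\frac12)$, and it is bounded by $2$ for $|z|\le\frac14$. Also $e_k(0)=-\beta_k$, so $|e_k(z)+\beta_k|\le10|z|$ by the Schwarz lemma. Both claims now follow by induction. In (a) the induction hypothesis gives $|u_k|\ge4|\rho_k|$, and in (b) it gives $|u_k|\ge\delta/2\ge4|\rho_k|$.
\end{proof}

By (b), an orbit is almost at rest in the coordinate $w=u_n+\xi_n$, while the point $z=\infty$ moves along the path $\xi_n$. We shall steer this path.

\subsection{Passing from One Scale to the Next}

For a large number $\tau$, put
\begin{equation}\label{par}
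\eps=(\log\tau)^{-1/3},\qquad \ell=e^{-1/\eps},\qquad \delta=\eps\ell,\qquad L=\lceil\tau^4\rceil.
\end{equation}
Let $A=\{\frac12\le|w|\le2\}$. In this subsection and the next, $C$ denotes constants depending only on $\Lambda$.

\begin{lemma}\label{key}
The following holds for all $\tau$ larger than a constant depending only on $\Lambda$. Let $g_n\in\G$ and $2/\Lambda\le|\lambda_n|\le\Lambda/2$ for $0\le n<L$, and let $r_0,\dots,r_L$ satisfy
\[ r_{n+1}=|\lambda_n|r_n,\qquad \tau^{-1000}\le r_n\le\tau^{-1/2}. \]
Then there are $a_0,\dots,a_L\in\C$, $\theta\in\R$ and a compact set $W\subset A$ for which the orbits
\[ z_0(w)=r_0/w,\qquad z_{n+1}(w)=e^{a_{n+1}-a_n}\lambda_ng_n(z_n(w)) \]
have these properties.
\begin{enumerate}
\item $a_0=a_L=0$, $|a_{n+1}-a_n|\le3\eps$ and $\re a_n\ge-15\log\tau$.
\item $\sum_{n=0}^Lr_n|e^{a_n}|<\tau^{11/10}$.
\item $\meas(A\setminus W)\le C\eps$, and whenever $\dist(w,W)\le\delta$,
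\[ \left|\frac{\tau^{-2}r_L}{z_L(w)}-\frac{e^{i\theta}}w\right|<\tau^{-1/2}. \]
\item Every point of $A$ is at distance less than $2\ell$ from a point $w$ with $|z_L(w)|>R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Terms $o(1)$ tend to $0$ as $\tau\to\infty$, uniformly in the data. Put $K=\lceil\eps^{-2}\rceil$ and $H=\lceil\eps^{-6}\rceil$. As $\log\tau=\eps^{-3}$, each of $\eps$, $\ell$, $\delta$, $H$ and $C^K$ is $\tau^{o(1)}$. Write
\[ \rho^0_n=r_0\lambda_0\cdots\lambda_{n-1},\qquad \rho_n=e^{a_n}\rho_n^0, \]
so that $|\rho_n^0|=r_n$. The new multipliers are $\rho_{n+1}/\rho_n$, and by part 1 their moduli will lie in $[1/\Lambda,\Lambda]$. We use the notation of Lemma \ref{basic} for these multipliers. In particular $u_0=w$.

\step{Step 1: The form of the perturbation.}
Call $m$ a \emph{peak} if $r_n\le r_me^{\eps|n-m|}$ for all $0\le n\le L$. For any time $t$, a maximum point of $n\mapsto\log r_n-\eps|n-t|$ is a peak, and it lies within $1000\eps^{-4}\le H$ of $t$. For each integer $1\le i\le\tau^{7/2}$ choose a peak $m$ within $H$ of $5Hi$, and call $[m-H,m+H]$ a \emph{block}. The blocks lie at distance at least $H$ from one another and from $[0,H]$ and $[L-H,L]$.

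We shall use some of the blocks. For each of these we shall choose complex numbers $\alpha$ and $\kappa$ with $\tau^{-3}\le|\alpha|\le\tau^2$ and $|\Log\kappa|\le\eps$. On the block we then set
\[ a_n=\Log(\alpha/\rho_m^0)+\max\{-2\eps|n-m|,\ \log r_m-12\log\tau\}, \]
and add $\Log\kappa$ to this at $n=m$. It follows that $\rho_n=\alpha\pi_n$ on the block, where $\pi_n$ does not depend on $\alpha$ and
\begin{equation}\label{pi}
\pi_m=\kappa,\qquad |\pi_n|\le\max\{e^{-\eps|n-m|},\tau^{-12}\}\ \ (n\ne m),\qquad \sum|\pi_n|\le C/\eps.
\end{equation}
At both ends of the block, $\re a_n=\log|\alpha|-12\log\tau$, which lies between $-15\log\tau$ and $-10\log\tau$.

Put $a_0=a_L=0$ and $a_H=a_{L-H}=-10\log\tau$, and define all remaining $a_n$ by linear interpolation. The interpolating slopes are at most $(10\log\tau+2\pi)/H\le\eps$, so part 1 holds. We have $|\rho_n|\le\tau^{-1/2}$ on $[0,H]$ and $[L-H,L]$. At all other times outside the blocks in use, $|\rho_n|\le\tau^{-10}$.

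\step{Step 2: A simple preimage of $0$ in the last block.}
From now on $m$ is the centre of the last block, and $n_*=m-H$. Take $\kappa=1$ on this block for the moment. Consider the orbit which starts at $\pi_{n_*}\zeta$ at time $n_*$. Let $\pi_{m-K}\Theta(\zeta)$ be its position at time $m-K$, and let $\varphi(\zeta)$ be its position at time $m$. Neither function depends on $\alpha$. By (\ref{pi}), the sum of $|\pi_n|$ over $n_*\le n<m-K$ is at most $e^{-1/(2\eps)}$. Lemma \ref{basic}(a), with $\pi_n$ in place of $\rho_n$, therefore shows that $\Theta$ is holomorphic on $\D(0,2\eps^{-30})$ and that
\begin{equation}\label{near}
\Theta(\zeta)=\zeta+o(1)\quad(|\zeta|<2\eps^{-30}),\qquad \varphi(\zeta)=\zeta(1+O(\eps))\quad(|\zeta|\le\eps^2).
\end{equation}

Let $\Phi$ be the composition from time $m-K$ to time $m$. It is a proper holomorphic map from $\Phi^{-1}(\D(0,R))$ to $\D(0,R)$ with at most $K$ critical values. Let $y$ be the zero of $g_m$ near $-1$. By comparing areas, we can find $v_1,v_2\in\D(y,\eps/4)$ at distance at least $\eps^4$ from each other and from these critical values.

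We claim that $\varphi$ takes the value $v_1$ or $v_2$ on $\D(0,\eps^{-30})$. Suppose not. On this disc write $\varphi=\tilde\varphi\circ q$, where $q$ is a $2$-quasiconformal map onto the unit disc with $q(0)=0$, and $\tilde\varphi$ is holomorphic. Mori's inequality \cite{Ahl2} gives $|q(\eps^2)|\le16(\eps^{32})^{1/2}=16\eps^{16}$. The function $p=(\tilde\varphi-v_1)/(v_2-v_1)$ omits $0$ and $1$, so Ahlfors' form of Schottky's theorem \cite{Ahl1} gives
\[ \log|p(z)|\le\frac{1+|z|}{1-|z|}\bigl(7+\log^+|p(0)|\bigr). \]
As $|p(0)|\le2\eps^{-4}$, we get $|\tilde\varphi|\le C\eps^{-12}$ on $\D(0,\frac12)$. The Schwarz lemma now gives $|\varphi(\eps^2)|\le C\eps^4$, contrary to (\ref{near}). This proves the claim.

Hence there is $b$ with $\varphi(b)=v\in\{v_1,v_2\}$, and $\eps^2<|b|<\eps^{-30}$ by (\ref{near}). We now fix $\kappa=y/v$ on the last block. This changes the position at time $m$ to $\kappa\varphi(\zeta)$. Put
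\[ \psi(\zeta)=\kappa^{-1}g_m(\kappa\varphi(\zeta)),\qquad\text{so that}\quad\psi(b)=0. \]
Every inverse branch of $\Phi$ at $v$ extends to $\D(v,\eps^4)$ with values in $\D(0,R)$. Thus $|\Phi'|\ge\eps^4/R$ at every preimage of $v$. Since $|\pi_{m-K}|\ge\Lambda^{-K}$ and $\Theta'(b)=1+o(1)$, we get $|\psi'(b)|\ge C^{-K}$. On the other hand, the orbit for $\zeta=b$ lies in $\D(0,R)$, and each map has derivative at most $C$ on $\D(0,2R)$. So $\psi$ is holomorphic and bounded by $C$ on a disc $\D(b,C^{-K})$. By Cauchy's estimates,
\begin{equation}\label{psi}
|\psi'(b)|=\tau^{o(1)},\qquad \psi(b+s)=\psi'(b)s\,\bigl(1+O(|s|\tau^{o(1)})\bigr)\quad(|s|\le\tau^{-1/2}).
\end{equation}
Choose $\alpha=\alpha_*$ on the last block, and define a target point $\xi_*$, by
\[ \alpha_*^2=-\tau^2b^2\psi'(b),\qquad \xi_*=-\alpha_*/b. \]
Both have modulus $\tau^{1+o(1)}$.

\step{Step 3: Steering the path.}
Let $\Gamma$ be the union of the segment $[0,\xi_*]$ and the circles $|w|=k\ell$, where $k$ is an integer and $\frac14\le k\ell\le4$. The point $\xi_H=o(1)$ is already determined. Consider the path which goes straight from $\xi_H$ to $\xi_*/(5|\xi_*|)$ and then runs radially out to $\xi_*$, going once round each of the circles as it meets it. Its length is $\tau^{1+o(1)}$. Divide it by $\tau^{3+o(1)}$ vertices whose successive differences $\Delta_1,\Delta_2,\dots$ have moduli between $\tau^{-2}/3$ and $\tau^{-2}$.

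We use the $i$th block to realize $\Delta_i$. The values of $\sum\beta_n\pi_n$ over this block for $\kappa=1$ and $\kappa=e^\eps$ differ by at least $0.99\eps$. For one of these choices the sum therefore has modulus between $\eps/3$ and $C/\eps$. Make that choice and put $\alpha=\Delta_i/\sum\beta_n\pi_n$, so that $|\alpha|=\tau^{-2+o(1)}$. We use no other blocks apart from the last one. All the $a_n$ are now defined, and
\begin{equation}\label{sums}
\sum_{n=0}^L|\rho_n|\le\tau^{1+o(1)},\qquad \sum_{n<n_*}|\rho_n|^2\le\tau^{-1+o(1)}.
\end{equation}
This proves part 2.

The times between $H$ and $n_*$ outside the blocks in use contribute only $O(\tau^{-6})$ to $\xi_n$. So each $\xi_n$ with $n\le n_*$ lies in $\D(0,\frac14)$ or within $\tau^{-2+o(1)}$ of $\Gamma$. Moreover, every vertex is within $O(\tau^{-6})$ of one of these points, and $\xi_{n_*}=\xi_*+O(\tau^{-6})$. Put
\[ W=\{w\in A:\dist(w,\Gamma)\ge2\delta\},\quad W^+=\{\tfrac13\le|w|\le3:\dist(w,\Gamma)\ge\delta\}. \]
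Then $W^+$ contains the closed $\delta$-neighbourhood of $W$, and $\meas(A\setminus W)\le C\delta/\ell=C\eps$. By (\ref{sums}) and Lemma \ref{basic}(b), with $\delta/2$ in place of $\delta$,
\begin{equation}\label{rest}
|u_n+\xi_n-w|\le\tau^{-1+o(1)},\quad |u_n|\ge\delta/4\qquad(w\in W^+,\ n\le n_*).
\end{equation}

\step{Step 4: The inversion.}
Let $w\in W^+$, and write $\approx$ for equality up to a factor $1+O(\tau^{-1+o(1)})$. By (\ref{rest}), $u_{n_*}-\alpha_*/b\approx w$. We have $z_{n_*}=\pi_{n_*}\zeta$ with $\zeta=\alpha_*/u_{n_*}$, and hence $\zeta-b\approx-b^2w/\alpha_*$. Now (\ref{psi}) gives
\[ u_{m+1}=\frac{\rho_m}{g_m(z_m)}=\frac{\alpha_*}{\psi(\zeta)}\approx-\frac{\alpha_*^2}{b^2\psi'(b)w}=\frac{\tau^2}w. \]
By (\ref{sums}) and Lemma \ref{basic}(a), started at time $m+1$, we also have $u_L\approx\tau^2/w$. Since $u_L=\rho_L/z_L$ and $|\rho_L|=r_L$, part 3 follows with $e^{i\theta}=r_L/\rho_L$.

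\step{Step 5: Escaping points.}
Given $w_0\in A$, choose $n\le n_*$ with $|\xi_n-w_0|<\ell$, and let $U=\D(\xi_n,\ell)$. Suppose that $|z_n|\le R$ on $U$. Then
\[ p(w)=(w-\xi_n)z_n(w)/\rho_n-1 \]
is holomorphic on $U$ and $p(\xi_n)=-1$. As $|\rho_n|\ge\tau^{-1015}$, we have $|p|\le\tau^{1016}$ on $U$. By (\ref{rest}), $|p|\le\tau^{-1/2}$ on $U\cap W^+$, and this set fills all but a proportion $C\eps$ of $U$. So the mean of $\log|p|$ over $U$ is negative, while its value at the centre is $0$. This contradicts subharmonicity. Hence $|z_n(w)|>R$ for some $w\in U$, and then $|z_L(w)|>R$. This proves part 4.
\end{proof}

The inequalities in parts 2, 3 and 4 which involve the data $(g_n,\lambda_n,r_n)$ are strict. By compactness, the same choice of $(a_n)$, $\theta$ and $W$ works for all nearby data. The space of data is separable and metrizable, so it splits into countably many Borel sets on each of which one choice works.

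\subsection{The Stationary Construction}

The definitions of $\K_x$, $\J_x$ and flexibility make sense for the maps in the next statement, since these are holomorphic near their filled Julia sets.

\begin{proposition}\label{prop}
Let $(X,T,\nu)$ be a topological base. Let $x\mapsto g_x\in\G$ and $\lambda:X\to\C$ be Borel, with $4/\Lambda\le|\lambda|\le\Lambda/4$. Suppose that $|\lambda|=(r\circ T)/r$, where $\log r$ is a bounded Borel function. Then for every $\eta>0$ there is a continuous $\phi:X\to\C$ with $|\phi|<\eta$ such that $f_x=e^{\phi(x)}\lambda(x)g_x$ is flexible.
\end{proposition}

\begin{proof}
Let $\tau_1$ be large and put
\[ \tau_{j+1}=\tau_j^{51/50},\qquad N_j=\lceil\tau_j^5\rceil,\qquad N_0=0. \]
Let $\eps_j,\ell_j,\delta_j,L_j$ correspond to $\tau_j$ as in (\ref{par}). The $\eps_j$ decrease geometrically, so we may assume that $3\sum\eps_j<\min\{\eta,\log2\}$.

\step{Induction Hypothesis: Stage $j$.}
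We have continuous functions $\phi_1,\dots,\phi_{j-1}$ with $|\phi_i|\le3\eps_i$, and a bounded Borel function $s_j$, such that $\lambda_j=\lambda\exp(\phi_1+\dots+\phi_{j-1})$ satisfies
\begin{equation}\label{ind}
|\lambda_j|=\frac{s_j\circ T}{s_j},\qquad s_j\ge\tau_j^{-1000},\qquad \int s_j\,d\nu\le\tau_j^{-23/4}.
\end{equation}
Here $s_j(x)$ is the size of the $j$th annulus in the fibre over $x$. For $j=1$ we take $s_1=\tau_1^{-6}r$.

\step{Induction Step.}
By Rokhlin's lemma there is a Borel set $B$ such that the sets $T^{-n}B$, $0\le n<N_j$, are disjoint and have total measure greater than $1-2^{-j}$. Let $B'$ consist of those $x\in B$ with $s_j(T^nx)\le\tau_j^{-1/2}$ for $0\le n\le L_j$. For $x\in B'$, Lemma \ref{key} applies with $\tau=\tau_j$ to the data
\[ \bigl(g_{T^nx},\ \lambda_j(T^nx),\ s_j(T^nx)\bigr). \]
By the remark after that lemma and the regularity of $\nu$, there are finitely many disjoint compact sets $B^{(i)}\subset B'$ such that one choice $(a^{(i)}_n)$ works on all of $B^{(i)}$, and such that their union $B_j$ satisfies $\nu(B'\setminus B_j)\le2^{-j}/N_j$.

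As $B_j$ is compact, it has an open neighbourhood $U_j$ for which the sets $T^nU_j$, $0\le n<N_j$, are disjoint. Take continuous functions $\chi_i:X\to[0,1]$ with disjoint compact supports in $U_j$ and $\chi_i=1$ on $B^{(i)}$. Define
\[ a(T^nx)=\sum_i\chi_i(x)a^{(i)}_n\qquad(x\in U_j,\ 0\le n\le L_j), \]
and $a=0$ elsewhere. Then $a$ is continuous, and we put
\[ \phi_j=a\circ T-a,\qquad s_{j+1}=\tau_j^{-2}|e^a|s_j. \]
We have $|\phi_j|\le3\eps_j$, and $\phi_j$ vanishes outside $\bigcup_{0\le n<L_j}T^nU_j$.

The first part of (\ref{ind}) for $j+1$ is immediate. The second holds because $s_{j+1}\ge\tau_j^{-1017}\ge\tau_{j+1}^{-1000}$. For the third, note that $|e^a|s_j$ has a bound independent of $U_j$. We may therefore take $\nu(U_j\setminus B_j)$ so small that the integral of $|e^a|s_j$ over $\bigcup_{0\le n\le L_j}T^n(U_j\setminus B_j)$ is at most $\tau_j^{-5}$. By part 2 of Lemma \ref{key} and $\nu(B_j)\le1/N_j$,
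\[ \int s_{j+1}\,d\nu\le\tau_j^{-2}\bigl(\tau_j^{-23/4}+\tau_j^{11/10-5}+\tau_j^{-5}\bigr)\le3\tau_j^{-5.9}\le\tau_j^{-5.865}=\tau_{j+1}^{-23/4}. \]
This completes the induction. We put $\phi=\sum\phi_j$, and from now on all orbits are those of $f_x=e^{\phi(x)}\lambda(x)g_x$.

\step{Good points of the base.}
Let $n_j=n_j(x)$ be the least $n\ge0$ with $T^nx\in B_j$. Call $x$ \emph{$j$-good} if
\begin{equation}\label{good}
\sum_{n=0}^{N_j}s_j(T^nx)\le\tau_j^{-1/2}\qquad\text{and}\qquad N_{j-1}\le n_j\le N_j-L_j.
\end{equation}
By (\ref{ind}) and Markov's inequality, the first condition fails with probability at most $2\tau_j^{-1/4}$. If it holds, and $T^nx\in B$ with $N_{j-1}\le n\le N_j-L_j$, then $T^nx\in B'$. Hence the probability of not being $j$-good is at most
\[ 2\tau_j^{-1/4}+2\cdot2^{-j}+(N_{j-1}+L_j)/N_j, \]
which is summable. So there is a $T$-invariant Borel set $X_0$ of full measure, each point of which is $j$-good for all large $j$.

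Fix $x\in X_0$, and take $j_0$ large, so that $x$ is $j$-good for all $j\ge j_0$. Visits to $U_j$ are at least $N_j$ apart, so (\ref{good}) gives $\phi_j(T^nx)=0$ for $0\le n<n_j$. Also $n_j+L_j\le N_j\le n_{j+1}$. It follows that
\begin{equation}\label{mult}
f_{T^nx}=\lambda_j(T^nx)\,g_{T^nx}\qquad(0\le n<n_j,\ j\ge j_0).
\end{equation}

In the fibre at time $n_j$ we use the coordinate $w_j=s_j(T^{n_j}x)/z$. By (\ref{mult}) for $j+1$, the $L_j$ maps which follow time $n_j$ are exactly those given by Lemma \ref{key}. Let $W_j$ be the corresponding compact set. At time $n_j+L_j$ we have $s_{j+1}=\tau_j^{-2}s_j$. From then until time $n_{j+1}$ we apply Lemma \ref{basic}(a) with $|\rho_n|=s_{j+1}(T^nx)$, the sum of these being at most $\tau_{j+1}^{-1/2}$ by (\ref{good}). We conclude that $w_{j+1}$ is a holomorphic function of $w_j$ on the $\delta_j$-neighbourhood of $W_j$, and that there
\begin{equation}\label{inv}
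|w_{j+1}-e^{i\theta_j}/w_j|\le3\tau_j^{-1/2}
\end{equation}
for some real $\theta_j$.

\step{Positive area.}
Put $I_{j_0}(v)=v$ and $I_{j+1}(v)=e^{i\theta_j}/I_j(v)$. These maps preserve $A$, and they and their inverses are $9$-Lipschitz on $\{\frac13\le|v|\le3\}$. Let $v_j=I_j^{-1}(w_j)$ and $V_j=I_j^{-1}(W_j)$, so that $\meas(A\setminus V_j)\le C\eps_j$. By (\ref{inv}), $v_{j+1}=H_j(v_j)$, where $H_j$ is holomorphic and $|H_j(v)-v|\le27\tau_j^{-1/2}$ on the $\delta_j/9$-neighbourhood of $V_j$.

Let $\Omega_j$ be the $\delta_j/20$-neighbourhood of $V_j$. On $\Omega_j$ the function $H_j(v)-v$ has Lipschitz constant at most $C\tau_j^{-1/2}/\delta_j\le\tau_j^{-1/3}$. This follows from Cauchy's estimate for points less than $\delta_j/40$ apart, and from the uniform bound for all other pairs. Hence the map $v_{j_0}\mapsto v_j$, on the set where $v_i\in\Omega_i$ for $j_0\le i<j$, is $2$-bi-Lipschitz and moves points by less than $\frac1{10}$.

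Let $Z$ be the set of starting points with $\frac34\le|v_{j_0}|\le\frac43$ for which $v_j\in V_j$ for all $j\ge j_0$. The starting points which first fail at $j$ are mapped into $A\setminus V_j$ by a $2$-bi-Lipschitz map, so they have area at most $C\eps_j$. As $j_0$ is large, $\meas(Z)>0$.

Points of $Z$ have bounded orbits. Let $v\in Z$ and $j>j_0$. Since the $\delta_i$ decrease, the disc $\D(v,\delta_{j-1}/40)$ is mapped successively into $\Omega_{j_0},\dots,\Omega_{j-1}$. By the Koebe one-quarter theorem, its next image contains $\D(v_j,\delta_{j-1}/320)$. Now $\ell_j/\delta_{j-1}\to0$, because $1/\eps_j$ grows geometrically. For large $j$ this image therefore contains an escaping point, by part 4 of Lemma \ref{key}. So $v$ is a limit of escaping points. The map $Q_{x,n_{j_0}}$ is proper and holomorphic over $\D(0,R)$. Pulling $Z$ back by it, we obtain a set $Z_x\subset\J_x$ of positive area.

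\step{The invariant form.}
We now regard $w_j$ as a function of the initial point,
\[ w_j(x,z)=s_j(T^{n_j(x)}x)\big/Q_{x,n_j(x)}(z). \]
For $x\in X_0$ and large $j$ we have $n_j(Tx)=n_j(x)-1$, and so $w_j(F(x,z))=w_j(x,z)$. Let $E$ be the Borel set of those $(x,z)$ with $x\in X_0$ and $z\in\J_x$ for which the limits
\[ \omega(x,z)=\lim_{j\to\infty}(-1)^j\frac{\partial_zw_j(x,z)}{w_j(x,z)},\qquad h(x,z)=\lim_{j\to\infty}(-1)^j\log|w_j(x,z)| \]
exist and are finite, with $\omega\ne0$. Then $(x,z)\in E$ if and only if $F(x,z)\in E$ and $f_x'(z)\ne0$. The identities in part 2 of Definition \ref{flex} hold everywhere on $E$.

For our fixed $x$, the function $w_j$ is a unimodular constant times $v_j$ or $1/v_j$, according to the parity of $j-j_0$. On $Z$ the maps $v_{j_0}\mapsto v_j$ converge to a bi-Lipschitz map into $A$. Their derivatives converge to non-zero limits, since $|H_j'-1|\le\tau_j^{-1/3}$. So the fibre of $E$ over $x$ contains all but finitely many points of $Z_x$. Each level set of $h$ meets $Z_x$ in a null set, because the preimage of a circle under a bi-Lipschitz map has zero area.

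At most countably many level sets of $h$ have positive $\nu\times\meas$ measure. They are invariant, and removing them from $E$ removes only a null part of each $Z_x$. After this all of Definition \ref{flex} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u=\log|\lambda|$. The hypothesis implies that the averages $\bar u_n=\frac1n\sum_{k<n}u\circ T^k$ tend to $0$ uniformly. Moreover $u-\bar u_n=b\circ T-b$ for a continuous function $b$. Take $n$ and $\Lambda$ large, and apply Proposition \ref{prop} to the multiplier $e^{-\bar u_n}\lambda$ with $g_x(z)=z+z^2$. This proves the first statement.

For the second, write $c_0=\lambda_0/2-\lambda_0^2/4$ with $|\lambda_0|=1$, and take $\lambda\equiv\lambda_0$. The continuous function $\sigma=\lambda_0\exp(\sum_{k\ge0}2^{-k-1}\phi\circ T^k)$ satisfies $\sigma^2=\lambda_0e^\phi\,\sigma\circ T$. The change of variable $z\mapsto\sigma(x)(z+\frac12)$ therefore conjugates $f$ to $z^2+c(x)$ with $c=(\sigma\circ T)/2-\sigma^2/4$. This tends to $c_0$ uniformly as $\phi\to0$.
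\end{proof}

\subsection{Non-Hyperbolic Polynomials}

\begin{proof}[Proof of Theorem \ref{dich}]
Clearly 2 implies 3. To see that 3 implies 1, we recall why the Julia set of a hyperbolic sequence has zero area. Let $z_n\in\J_n$ be an orbit and let $\delta$ be as in Theorem \ref{hyp}. By expansion and Cauchy's estimate, some point of $\D(z_n,\delta/2)$ leaves $\D(0,R_0+1)$ within a bounded number of steps. Hence $\D(z_n,3\delta/4)$ contains a disc of definite size consisting of escaping points. Pulling back to time $0$ and using Koebe's theorem, we see that $z_0$ is not a density point of $\J_0$.

Now let $f$ be hyperbolic and suppose that $f^{(i)}\to f$ are as in 3. By ergodicity, for almost every $x$ all the $f^{(i)}$ have Julia sets of positive area over $x$. For almost every $x$ the corresponding sequences also converge uniformly to a hyperbolic sequence. This contradicts the openness in Theorem \ref{hyp}.

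It remains to show that 1 implies 2. Let $f$ be non-hyperbolic and let $\eta>0$ be small. We construct a flexible polynomial within $O(\eta)$ of $f$, where the implied constant depends only on $f$.

\step{Step 1: A critical point.}
By Theorem \ref{hyp}, there is $k\ge1$ such that, for a set of $x$ of positive measure, $Q_{x,k}$ has a critical value within $\eta$ of $\J_{T^kx}$. The $k$-tuples of polynomials of degree $d$ whose composition has only simple critical points in $\C$ are dense, and critical values vary continuously. So there are such a tuple $P_1,\dots,P_k$, a critical point $c$ of $P=P_k\circ\dots\circ P_1$, and a set $Y_0$ of positive measure with the following property. For $x\in Y_0$, the coefficients of $f_{T^{i-1}x}$ differ from those of $P_i$ by less than $\eta$ for $1\le i\le k$, and $\J_{T^kx}$ meets $\D(P(c),2\eta)$. Both $c$ and $P(c)$ lie in $\D(0,R_0+1)$.

\step{Step 2: Returning to the critical point.}
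Let $\vartheta>0$ be small, depending on $P$ and $\eta$. After shrinking $Y_0$, we may assume that one disc $\Delta\subset\D(P(c),3\eta)$ of radius $\vartheta$ meets $\J_{T^kx}$ for all $x\in Y_0$. It contains both escaping points and points with bounded orbit, so no subsequence of $\{Q_{T^kx,n}\}_n$ is normal on $\Delta$.

We use the following form of Ahlfors' islands theorem \cite{Ber}. Given three discs in $\C$ with disjoint closures, a family of holomorphic functions on a domain is normal if none of its members maps a subdomain conformally onto one of the discs. Apply this to the discs of radius $\eta/3$ about $c$, $c+\eta$ and $c-\eta$. For $x\in Y_0$ and every sufficiently large $n$, we find that $Q_{T^kx,n}$ has an inverse branch with values in $\Delta$, defined near the closed disc of radius $\eta/4$ about one of these three points. Such a branch persists under small changes of the polynomial, so this condition is measurable in $x$ and branches can be chosen measurably. After shrinking $Y_0$ again, there is one $N\ge1$ such that branches exist for all $x\in Y_0$ and $n\ge N$.

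By aperiodicity there is $Y\subset Y_0$ of positive measure whose first return time $t(x)$ is always at least $k+N$. Let $S$ be the first return map, which is again a base. For $x\in Y$ we have a point $c_x\in\{c,c\pm\eta\}$ and an inverse branch
\[ \gamma_x:\D(c_x,\eta/4)\to\Delta\qquad\text{of}\quad Q_{T^kx,\,t(x)-k}. \]

\step{Step 3: Rescaling.}
Put $q(x)=P''(c)/(2\gamma_x'(c_x))$. Cauchy's estimate gives $|\gamma_x'(c_x)|\le4\vartheta/\eta$, so $1/q=O(\vartheta)$ uniformly. The constants in $O(\vartheta)$ may depend on $P$ and $\eta$. The orbit from $\gamma_x(c_x)$ to $c_x$ stays in $\D(0,R_0+2)$, so $\log|q(x)|$ is at most a constant times $t(x)$. By Kac's lemma $\Log q$ is integrable, and so
\[ \sigma(x)=\exp\Bigl(-\sum_{i\ge0}2^{-i-1}\Log q(S^ix)\Bigr) \]
is defined almost everywhere on $Y$. It satisfies $\sigma=O(\vartheta)$ and $\sigma(Sx)=q(x)\sigma(x)^2$.

Over $x\in Y$ we use the coordinate $u$ given by $z=A_x(u)=c+\sigma(x)(u+\frac12)$. Take $\Lambda=4$ and $R=40$. Uniformly for $|u|<4R$,
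\[ P(A_x(u))-P(A_x(0))=\gamma_x'(c_x)\,\sigma(Sx)\bigl(u+u^2+O(\vartheta)\bigr). \]
Koebe's theorem for $\gamma_x$ then shows that
\[ G_x(u)=\frac{\gamma_x^{-1}\bigl(\gamma_x(c_x)+P(A_x(u))-P(A_x(0))\bigr)-c_x}{\sigma(Sx)} \]
is defined on $\D(0,4R)$ and equals $u+u^2+O(\vartheta)$ there. Also $G_x(0)=0$, so $g_x=G_x/G_x'(0)$ belongs to $\G$ when $\vartheta$ is small. Apply Proposition \ref{prop} with $\lambda\equiv1$ to a topological model of $(Y,S)$. We obtain a measurable $\phi$ on $Y$ with $|\phi|<\eta$ such that $e^{\phi(x)}g_x$ is flexible over $S$. We call this family the \emph{model}.

\step{Step 4: The perturbation.}
For each $x\in Y$ we make three changes between $x$ and $Sx$. We replace $f_x,\dots,f_{T^{k-1}x}$ by $P_1,\dots,P_k$. We add the constant $\gamma_x(c_x)-P(A_x(0))$ to $P_k$. Finally, we follow the last map $f_{T^{t(x)-1}x}$ by the affine map
\[ z\mapsto A_{Sx}(0)+e^{\phi(x)}(z-c_x)/G_x'(0). \]
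For small $\vartheta$ this gives $\tilde f\in\Pd$ within $O(\eta)$ of $f$. In the coordinate $u$, its first return map over $Y$ agrees with the model on $\D(0,2R)$.

Let $u$ be in the Julia set of the model over $x$. We check that $A_x(u)$ is in the Julia set of $\tilde f$. Its orbit is bounded. Let $D$ be any disc about $u$. By connectedness, for every large $n$ there is a point of $D$ whose $n$th iterate under the model has modulus $3R/2$. Up to that time its orbits under the model and the return map agree. So the image of $A_x(D)$ at the $n$th return has diameter at least $R|\sigma(S^nx)|/2$. By Poincar\'e recurrence, $\limsup|\sigma(S^nx)|>0$ for almost every $x$. The iterates of $\tilde f$ are thus not equicontinuous at $A_x(u)$, and by Montel's theorem this point is not interior to the filled Julia set.

Transfer $E$, $\omega$ and $h$ from the model by the maps $A_x$. Enlarge $E$ by adding all points of $X\times\C$ whose orbits under $\tilde f$ reach it without meeting a critical point. Extend $\omega\,dz$ and $h$ by pulling back, which is unambiguous because they are invariant under the return map. Almost every orbit in $X$ meets $Y$, and preimages of null sets are null. Hence $\tilde f$ is flexible.

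\step{Step 5: The continuous case.}
Let $T$ be a minimal homeomorphism of a Cantor set and let $f$ be continuous. Then $x\mapsto\J_x$ is lower semicontinuous \cite{Jon, Ses}. So the conditions of Step 1, and the condition that $\Delta$ meets $\J_{T^kx}$, hold on a non-empty open set of $x$. On a smaller open set $Y_0$, one point of $\Delta$ escapes uniformly in $x$. No sequence $Q_{T^kx_i,n_i}$ with $x_i\in Y_0$ and $n_i\to\infty$ is then normal on $\Delta$, so one $N$ works on all of $Y_0$.

Take $Y$ non-empty, open and closed. By minimality $\nu(Y)>0$, the function $t$ is continuous, and $S$ is a homeomorphism. As $Y$ is totally disconnected, we can choose $c_x$, $\gamma_x$ and a logarithm of $q$ continuously. We use this logarithm to define $\sigma$, and we apply Proposition \ref{prop} to $(Y,S)$ itself. The resulting $\tilde f$ is continuous.
\end{proof}

\subsection{Deformations}

\begin{proof}[Proof of Theorem \ref{deform}]
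For $\|t\|_\infty<1$ let $\mu^t=t(h)\,\overline\omega/\omega$ on $E$ and $\mu^t=0$ elsewhere. Let $\Psi_x^t$ be the quasiconformal map with Beltrami coefficient $\mu^t(x,\cdot)$ for which $\Psi^t_x(z)=z+O(1/z)$ at infinity. It depends measurably on $x$, and holomorphically on $t$ along complex lines \cite{Ahl2}. It is conformal off $\J_x\subset\D(0,R_0)$, so the standard bounds for univalent functions give $|\Psi_x^t(z)-z|\le3R_0$ on $\C$.

Since $\mu^t$ is invariant, $f_x^t=\Psi^t_{Tx}\circ f_x\circ(\Psi_x^t)^{-1}$ is holomorphic. If $f_x(z)=a(x)\prod_{i=1}^d(z-\zeta_i(x))$, then
\[ f^t_x(z)=\Psi^t_{Tx}(0)+a(x)\prod_{i=1}^d\bigl(z-\Psi_x^t(\zeta_i(x))\bigr). \]
The coefficients are uniformly bounded and holomorphic along complex lines, so $t\mapsto f^t$ is a holomorphic map into $\Pd$. If $f_x=z^2+c(x)$, then $\mu^t$ is even in $z$, so $\Psi_x^t$ is odd and $f_x^t$ is even and monic.

Suppose that $f^t=f^{t'}$. The orbits of $\Psi_x^t(z)$ and $\Psi_x^{t'}(z)$ under this polynomial stay within $6R_0$ of each other. Near infinity each step at least doubles such a distance, so the two points coincide when $z$ is large. By analytic continuation $\Psi_x^t=\Psi_x^{t'}$ on the connected set $\C\setminus\K_x$, and by continuity they agree on $\J_x$. Their derivatives then agree almost everywhere on $\J_x$. Hence $t(h)=t'(h)$ almost everywhere on $E$, which means that $t=t'$.
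\end{proof}

We end with three remarks. First, the construction needs Rokhlin towers of arbitrarily great height. It says nothing about a periodic base, and so nothing about the classical conjecture itself. It does show that no proof of that conjecture can extend to stationary polynomials, or even to uniform limits of periodic sequences.

Second, unlike \cite{Com2}, we do not show that the line field is supported on almost all of the Julia set. Also, the deformations in Theorem \ref{deform} are only known to be measurable in $x$, even when $f$ is continuous.

Third, our coefficients over an irrational rotation are only shown to be continuous, and over a Bernoulli shift they may depend on infinitely many coordinates. We do not know whether invariant line fields occur for smooth quasi-periodic forcing, or for independent identically distributed quadratic polynomials.

\begin{thebibliography}{99}

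\bibitem{Ahl1} L. V. Ahlfors, \textsl{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. {\bf 43} (1938), 359--364.

\bibitem{Ahl2} L. V. Ahlfors, ``Lectures on Quasiconformal Mappings'', second edition, University Lecture Series 38, Amer. Math. Soc., 2006.

\bibitem{AK} D. V. Anosov, A. B. Katok, \textsl{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. {\bf 23} (1970), 1--35.

\bibitem{Ber} W. Bergweiler, \textsl{The role of the Ahlfors five islands theorem in complex dynamics}, Conform. Geom. Dyn. {\bf 4} (2000), 22--34.

\bibitem{Br} R. Br\"uck, \textsl{Geometric properties of Julia sets of the composition of polynomials of the form $z^2+c_n$}, Pacific J. Math. {\bf 198} (2001), 347--372.

\bibitem{BC} X. Buff, A. Ch\'eritat, \textsl{Quadratic Julia sets with positive area}, Ann. of Math. {\bf 176} (2012), 673--746.

\bibitem{Com1} M. Comerford, \textsl{Hyperbolic non-autonomous Julia sets}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 353--377.

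\bibitem{Com2} M. Comerford, \textsl{Non-autonomous Julia sets with measurable invariant sequences of line fields}, Discrete Contin. Dyn. Syst. {\bf 33} (2013), 629--642; arXiv:1105.3225.

\bibitem{CW} M. Comerford, T. Woodard, \textsl{Preservation of external rays in non-autonomous iteration}, arXiv:1108.4623.

\bibitem{DH} A. Douady, J. H. Hubbard, \textsl{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985), 287--343.

\bibitem{EL} A. Eremenko, M. Lyubich, \textsl{Examples of entire functions with pathological dynamics}, J. London Math. Soc. {\bf 36} (1987), 458--468.

\bibitem{FS} J. E. Forn\ae ss, N. Sibony, \textsl{Random iterations of rational functions}, Ergodic Theory Dynam. Systems {\bf 11} (1991), 687--708.

\bibitem{Jon} M. Jonsson, \textsl{Ergodic properties of fibered rational maps}, Ark. Mat. {\bf 38} (2000), 281--317.

\bibitem{MSS} R. Ma\~n\'e, P. Sad, D. Sullivan, \textsl{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 193--217.

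\bibitem{McM1} C. T. McMullen, ``Complex Dynamics and Renormalization'', Annals of Mathematics Studies 135, Princeton University Press, 1994.

\bibitem{McM2} C. T. McMullen, \textsl{The Mandelbrot set is universal}, in ``The Mandelbrot Set, Theme and Variations'', Cambridge University Press, 2000, 1--17.

\bibitem{Pat} L. Pathirana, \textsl{Cantor Julia sets of positive area in non-autonomous dynamics}, arXiv:2611.21499.

\bibitem{Pon} M. Ponce, \textsl{Local dynamics for fibred holomorphic transformations}, Nonlinearity {\bf 20} (2007), 2939--2955.

\bibitem{Ses} O. Sester, \textsl{Hyperbolicit\'e des polyn\^omes fibr\'es}, Bull. Soc. Math. France {\bf 127} (1999), 393--428.

\end{thebibliography}
\end{document}
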